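\documentclass[11pt,reqno]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weak}{\Longrightarrow}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Fluctuations of the quadratic matching cost on the flat torus:\\
a short proof in dimensions two, three and four}
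\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be the uniform measure on the flat torus $\T^d$ and $\mu_n$ the
empirical measure of $n$ independent uniform points. Feng and Mordant recently
proved that, for $d=2,3$,
\[
  n\bigl(W_2^2(\mu_n,\mu)-\E W_2^2(\mu_n,\mu)\bigr)\weak L_d,
\]
where $L_d$ is an explicit series of centered exponential variables, and that,
for $d=4$,
\[
  \frac{n}{\sqrt{\log n}}\bigl(W_2^2(\mu_n,\mu)-\E W_2^2(\mu_n,\mu)\bigr)
  \weak\mathcal N\Bigl(0,\frac1{16\pi^2}\Bigr),
\]
with convergence of the variances in both cases. We give a short proof that
treats the three dimensions together. The Efron--Stein inequality reduces the
problem to comparing a Kantorovich potential with the solution of a Poisson
equation in $L^2$. An elementary bound on the fourth moment of the optimal
displacement then settles the comparison. We use neither the Hoeffding
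decomposition of the cost nor any regularity theory for optimal transport.
\end{abstract}

\tableofcontents

%------------------------------------------------
\section{Introduction}
\label{sec:intro}

The Wasserstein distance from an empirical measure to a reference law is the
central quantity of random matching, and it is also a natural goodness-of-fit
statistic \cite{Vil09,HMS21}. To calibrate the corresponding test, one needs the
fluctuations of this distance when the sample is drawn from the reference law
itself.

First-order theory does not provide them. The central limit theorem of del Barrio
and Loubes \cite{dBL19} and its version on the torus \cite{GGCN23} hold at rate
$\sqrt n$, and their limit degenerates when the two laws coincide; see
\cite[Section~7, Problem~3]{dBGLR25}. Feng and Mordant \cite{FM26} found the
correct scale and the limit law for the uniform measure on the torus in
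dimensions two, three and four. Their proof estimates every Hoeffding component of
the cost, one frequency band at a time. It relies on the large-scale regularity
theory of optimal transport \cite{GHO21,GH22}, and it needs a second, finer
argument in dimension four. The purpose of this paper is to obtain the same
theorems from Kantorovich duality and a few elementary inequalities.

\medskip
We keep the setting of \cite{FM26}. The torus $\T^d=(\R/\Z)^d$ carries its
geodesic distance $d_{\T^d}$ and its Haar probability measure $\mu$. For $p\ge1$
and a probability measure $\nu$ on $\T^d$,
\[
  W_p^p(\nu,\mu):=\min_{\gamma}\int d_{\T^d}(x,y)^p\dd\gamma(x,y),
\]
where $\gamma$ runs over the couplings of $\nu$ and $\mu$. Given independent
points $X_1,\dots,X_n$ with law $\mu$, we put $\mu_n:=n^{-1}\sum_i\delta_{X_i}$
and study
\[
  W_{n,d}:=W_2^2(\mu_n,\mu).
\]

\subsection{Main results}

For $k\in\Z^d$, write $\lambda_k:=4\pi^2\abs k^2$. Let $\mathcal P_d$ be the set
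of pairs $[k]=\{k,-k\}$ with $k\ne0$, and attach to these pairs independent
$\mathrm{Exp}(1)$ variables $\zeta_{[k]}$. If $d\le3$, then
$\sum_{k\ne0}\lambda_k^{-2}<\infty$, so the series of independent centered terms
\[
  L_d:=\sum_{[k]\in\mathcal P_d}\frac{2}{\lambda_k}\bigl(\zeta_{[k]}-1\bigr)
\]
converges in $L^2$ and almost surely. We reprove the following two statements,
which are Theorems~1.1 and~1.2 of \cite{FM26}.

\begin{theorem}[Feng--Mordant]\label{thm:main}
Let $d\in\{2,3\}$. As $n\to\infty$,
\[
  n\bigl(W_{n,d}-\E W_{n,d}\bigr)\weak L_d,
  \qquad
  n^2\Var(W_{n,d})\longrightarrow2\sum_{k\ne0}\lambda_k^{-2}.
\]
For $d=2$ the last limit equals $\beta(2)/(12\pi^2)$, where
$\beta(2)=\sum_{j\ge0}(-1)^j(2j+1)^{-2}$.
\end{theorem}

\begin{theorem}[Feng--Mordant]\label{thm:main2}
Let $d=4$. As $n\to\infty$,
\[
  \frac{n}{\sqrt{\log n}}\bigl(W_{n,4}-\E W_{n,4}\bigr)
  \weak\mathcal N\Bigl(0,\frac1{16\pi^2}\Bigr),
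  \qquad
  \frac{n^2}{\log n}\Var(W_{n,4})\longrightarrow\frac1{16\pi^2}.
\]
\end{theorem}

No result of \cite{FM26} is used below. We quote Kantorovich duality with McCann's
theorem, the Efron--Stein inequality, the order of magnitude of
$\E W_4^4(\mu_n,\mu)$, two classical limit theorems for $U$-statistics, and
Jacobi's two-square formula. Each is stated where it is needed.

\subsection{Intuition and structure of the proof}
\label{ssec:intuition}

The optimal map from $\mu$ to $\mu_n$ has the form $\mathrm{Id}+\nabla\phi$.
Linearizing the push-forward condition suggests that
$-\Delta\phi\approx\mu_n-\mu$, and hence that $W_{n,d}$ behaves like the Coulomb
energy of the sample. To regularize this energy, let $G$ be the Green function of
$-\Delta$ on $\T^d$, let $\eta_r:=\1_{B(0,r)}/\mu(B(0,r))$ for $0<r<1/2$, and set
\[
  G_r:=\eta_r*G,\qquad H_r:=\eta_r*G_r .
\]
We choose the radius $r_n$ and the normalization $\sigma_n$ by
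\begin{equation}\label{eq:scales}
  n\,r_n^d=(\log n)^{5/6},
  \qquad
  \sigma_n:=\begin{cases}1,&d=2,3,\\ \sqrt{\log n},&d=4,\end{cases}
\end{equation}
and we define the centered statistic
\begin{equation}\label{eq:Ustat}
  U_n:=\frac1{n^2}\sum_{i\ne j}H_{r_n}(X_i-X_j).
\end{equation}
The limit law of $nU_n/\sigma_n$ follows from standard theorems. The real task is
to prove that
\begin{equation}\label{eq:goal}
  n^2\Var(W_{n,d}-U_n)=o(\sigma_n^2),
\end{equation}
and we do so in three steps. In this outline, $u:=G_{r_n}*\mu_n$ and
$W_4:=W_4(\mu_n,\mu)$, and we ignore the effects of the smoothing.
\begin{enumerate}
\item Both $W_{n,d}$ and $U_n$ are functionals of $\mu_n$, with first variations
close to $2\phi$ and $2u$. By the Efron--Stein inequality, it is enough to show
that $\norm{\phi-u}_2$ is small compared with $\norm u_2\approx\sigma_n/\sqrt n$.
\item A Taylor expansion of the push-forward condition gives
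$\norm{\phi-u}_2\lesssim\norm{\nabla\phi}_4^2$.
\item The fourth moment of the displacement is in turn controlled by the potential:
\[
  \norm{\nabla\phi}_4^4\le8\,W_4^2\,\norm\phi_2+2\,W_4^4 .
\]
\end{enumerate}
The third step is the key one, since quadratic optimality directly bounds only
$\norm{\nabla\phi}_2$. It takes a few lines, and it does the job for which
regularity theory is used in \cite{FM26}. Together, the last two steps give
\[
  \norm{\phi-u}_2^2\lesssim W_4^2\,\norm u_2+W_4^4 .
\]
This is negligible compared with $\norm u_2^2$ as soon as $W_4^2\ll\norm u_2$. In
dimensions two and three that condition holds with a power of $n$ to spare. In
dimension four it reads $n^{-1/2}\ll n^{-1/2}\sqrt{\log n}$. The exponent $5/6$ in
\eqref{eq:scales} keeps the smoothing errors within this logarithmic margin.

\subsection{Related work}
\label{ssec:related}

The order of the mean matching cost has been studied since the work of Ajtai,
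Koml\'os and Tusn\'ady \cite{AKT84} and of Talagrand \cite{Tal94}. We take the
bound that we need from Goldman and Trevisan \cite{GT21}. The Poisson
approximation was proposed by Caracciolo, Lucibello, Parisi and Sicuro
\cite{CLPS14}, and Ambrosio, Stra and Trevisan \cite{AST19} justified it for the
mean cost in dimension two. Ledoux \cite{Led19} obtained the law $L_d$ for
heat-smoothed empirical measures.

The closest work is \cite{FM26}. Besides the theorems themselves, we owe to it the
plan of approximating the unsmoothed cost in $L^2$ by a Green $U$-statistic. Its
intermediate estimates are finer than ours; see Remark~\ref{rem:rate}. Feng
\cite{Fen26} has since treated $d\ge5$. He applies the Efron--Stein inequality to
the cost and controls the dual weights through a random walk on the optimal cells.

Several of our tools come from elsewhere. Del Barrio and Loubes \cite{dBL19}
subtract a linear statistic from the cost and bound the variance of the difference
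by combining the Efron--Stein inequality with dual potentials.
Lemma~\ref{lem:replacement} is their device with a quadratic statistic in place of
the linear one. Gonz\'alez-Sanz, Mordant and Sheng \cite{GMS26} estimate empirical
potentials in $L^q$, $q<d/(d-1)$, by testing a Taylor expansion of the
push-forward condition against solutions of an elliptic equation. The same
expansion produces the stress tensor in \cite[Section~3.4]{FM26}.
Lemma~\ref{lem:linear} is an $L^2$ form of this argument.
Lemma~\ref{lem:noncrossing} is the familiar non-crossing property of displacement
interpolation \cite{McC97}, \cite[Chapter~8]{Vil09}. The use of monotonicity in
Lemma~\ref{lem:gap} is close to that in the $L^\infty$ displacement bounds of
\cite{BJR07,GHO21}.

Higher moments of the optimal displacement have been obtained from large-scale
regularity by Goldman and Huesmann \cite{GH22} and, for general power costs, by
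Goldman, Koch and Trevisan \cite{GKT26}. Our substitute, Lemma~\ref{lem:L4}, tests
the push-forward condition with a power of the potential, as Moser \cite{Mos60}
does for elliptic equations. We have not found this inequality in the literature.

\subsection{Organization of the paper and notation}

Section~\ref{sec:potentials} recalls duality and reduces \eqref{eq:goal} to an
estimate on potentials. Section~\ref{sec:equivalence} proves that estimate.
Section~\ref{sec:clt} identifies the limit laws and concludes. The appendix
computes the norms of the kernels.

\paragraph{Notation.}
Throughout, $d\in\{2,3,4\}$ and $n$ is large. Functions on $\T^d$ are viewed as
periodic functions on $\R^d$, and $B(x,s)$ is an open ball of $\T^d$. We write
$\norm\cdot_p$ for the norm of $L^p(\mu)$, with the Hilbert--Schmidt norm on
matrices, and $a_\pm:=\max\{\pm a,0\}$. Constants hidden in $\lesssim$ depend only
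on $d$. The Fourier coefficients of $f$ are
$\widehat f(k):=\int f(x)e^{-2\pi ik\cdot x}\dd\mu(x)$. Thus $\widehat G(0)=0$ and
$\widehat G(k)=1/\lambda_k$ for $k\ne0$. The kernels $G_r$ and $H_r$ are even,
centered and square-integrable, and $H_r$ is continuous.

We use two properties of the averaging kernel. For every probability measure
$\rho$ on $\T^d$ and every Lipschitz function $f$,
\begin{equation}\label{eq:average}
  \norm{f-\eta_r*f}_2\le r\norm{\nabla f}_2,
  \qquad
  \int\abs{\eta_r*f}^2\dd\rho\le\norm{\eta_r*\rho}_\infty\norm f_2^2 .
\end{equation}
The first is the average over $\abs z<r$ of
$\norm{f-f(\cdot+z)}_2\le\abs z\norm{\nabla f}_2$. The second follows from Jensen's
inequality and Fubini's theorem, and it holds for all $f\in L^2$.

%------------------------------------------------
\section{Kantorovich potentials and the variance of the cost}
\label{sec:potentials}

This section sets up duality on the torus. It then bounds the variance in
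\eqref{eq:goal} by the distance between a potential and its linear prediction.

\subsection{The potentials and their contact set}

Let $\nu$ be a probability measure on $\T^d$. By Kantorovich duality
\cite[Theorem~5.10]{Vil09} and McCann's theorem \cite[Theorem~9]{McC01}, there are
periodic Lipschitz functions $\phi$ and $\psi$ such that
\begin{gather}
  \psi(x)=\min_{y\in\R^d}\Bigl\{\phi(y)+\tfrac12\abs{x-y}^2\Bigr\},
  \qquad
  \phi(y)=\max_{x\in\R^d}\Bigl\{\psi(x)-\tfrac12\abs{x-y}^2\Bigr\},
  \label{eq:conjugate}\\
  \tfrac12W_2^2(\nu,\mu)=\int\psi\dd\nu-\int\phi\dd\mu,
  \label{eq:duality}
\end{gather}
and such that $T:=\mathrm{Id}+\nabla\phi$, taken modulo $\Z^d$, pushes $\mu$
forward to $\nu$. Here $-\phi$ is the usual $c$-concave potential. Subtracting the
same constant from both functions, we arrange that $\int\phi\dd\mu=0$. We call any
such pair $(\phi,\psi)$ \emph{potentials of $\nu$}. By \eqref{eq:conjugate} and
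periodicity,
\begin{equation}\label{eq:admissible}
  \psi(x)-\phi(y)\le\tfrac12d_{\T^d}(x,y)^2\le\tfrac12\abs{x-y}^2,
  \qquad x,y\in\R^d.
\end{equation}

The \emph{contact set} is
\[
  \Gamma:=\bigl\{(x,y)\in\R^d\times\R^d:\ \psi(x)-\phi(y)=\tfrac12\abs{x-y}^2\bigr\}.
\]
It is unchanged when $x$ and $y$ are shifted by the same integer vector. It is also
monotone: applying \eqref{eq:admissible} to $(x,y')$ and $(x',y)$ and adding gives
\begin{equation}\label{eq:monotone}
  (x-x')\cdot(y-y')\ge0\qquad\text{for }(x,y),(x',y')\in\Gamma .
\end{equation}
The extrema in \eqref{eq:conjugate} are attained, so every point of $\R^d$ occurs
both as a first and as a second coordinate of $\Gamma$. If $(x,y)\in\Gamma$, then
$y$ minimizes $\phi+\frac12\abs{x-\cdot}^2$ and $x$ maximizes
$\psi-\frac12\abs{\cdot-y}^2$. The first-order conditions show that
\begin{equation}\label{eq:contact}
  \bigl(y+\nabla\phi(y),\,y\bigr)\in\Gamma,
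  \qquad
  \bigl(x,\,x-\nabla\psi(x)\bigr)\in\Gamma
\end{equation}
wherever the gradient in question exists. In particular,
$\psi\circ T=\phi+\frac12\abs{\nabla\phi}^2$ almost everywhere, and
\eqref{eq:duality} yields
\begin{equation}\label{eq:L2}
  \norm{\nabla\phi}_2=W_2(\nu,\mu)\le W_4(\nu,\mu).
\end{equation}

\subsection{Replacing one sample point}

Put $F:=W_{n,d}-U_n$. Let $F^{i,x}$ be the value of $F$ after $X_i$ is replaced by
$x$, and define $W_{n,d}^{i,x}$ and $U_n^{i,x}$ likewise. The Efron--Stein
inequality, in its one-sided form \cite[Theorem~3.1]{BLM13}, states that
\begin{equation}\label{eq:ES}
  \Var(F)\le\E\,\mathcal V,
  \qquad
  \mathcal V:=\sum_{i=1}^n\int\bigl(F-F^{i,x}\bigr)_+^2\dd\mu(x).
\end{equation}
Given $\nu$, potentials $(\phi,\psi)$ of $\nu$, and $0<r<1/2$, we measure the
error of the linear prediction by
\begin{equation}\label{eq:error}
  \mathcal E_r(\nu):=\int h_+^2\dd\nu+\int h_-^2\dd\mu,
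  \qquad h:=\psi-H_r*\nu .
\end{equation}

\begin{lemma}\label{lem:replacement}
Let $r=r_n$. For every sample and every choice of potentials of $\mu_n$,
\[
  n^2\,\mathcal V\le12\,n\,\mathcal E_r(\mu_n)+\frac{48}{n}\norm{H_r}_\infty^2 .
\]
\end{lemma}

\begin{proof}
Integrate \eqref{eq:admissible} against an optimal coupling for the modified
sample, and compare with \eqref{eq:duality}. This gives
\[
  W_{n,d}-W_{n,d}^{i,x}\le\frac2n\bigl(\psi(X_i)-\psi(x)\bigr).
\]
Since $H_r$ is even, \eqref{eq:Ustat} gives
\[
  U_n^{i,x}-U_n
  =\frac2n\bigl((H_r*\mu_n)(x)-(H_r*\mu_n)(X_i)\bigr)
   +\frac2{n^2}\bigl(H_r(0)-H_r(x-X_i)\bigr).
\]
Adding the two relations, we find
\[
  F-F^{i,x}\le\frac2n\,h_+(X_i)+\frac2n\,h_-(x)+\frac4{n^2}\norm{H_r}_\infty .
\]
Take the positive part and square it, using $(a+b+c)^2\le3(a^2+b^2+c^2)$. Then
integrate in $x$ and sum over $i$.
\end{proof}

%------------------------------------------------
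\section{An equivalence with a quadratic statistic}
\label{sec:equivalence}

We now estimate $\mathcal E_r$ and deduce \eqref{eq:goal}.
Sections~\ref{ssec:L4}--\ref{ssec:linear} are deterministic: $\nu$ is an arbitrary
probability measure on $\T^d$, with potentials $(\phi,\psi)$. Randomness returns in
Section~\ref{ssec:random}.

\subsection{The fourth moment of the displacement}
\label{ssec:L4}

\begin{lemma}\label{lem:L4}
We have
\[
  \norm{\nabla\phi}_4^4\le8\,W_4^2(\nu,\mu)\,\norm\phi_2+2\,W_4^4(\nu,\mu).
\]
\end{lemma}

\begin{proof}
The function $\Theta(s):=s\abs s$ is increasing. For $s\in\R$ and $a\ge0$, the
identity $\Theta(s+a)-\Theta(s)=\int_s^{s+a}2\abs t\dd t$ shows that
\begin{equation}\label{eq:theta}
  \tfrac12a^2\le\Theta(s+a)-\Theta(s)\le2\abs s\,a+a^2 .
\end{equation}
Let $(X,Y)$ be a coupling of $\nu$ and $\mu$ that is optimal for $W_4$, and put
\[
  a:=\tfrac12\abs{\nabla\phi(Y)}^2,\qquad b:=\tfrac12d_{\T^d}(X,Y)^2 .
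\]
Then $\psi(T(Y))=\phi(Y)+a$ by \eqref{eq:contact}, while $\psi(X)\le\phi(Y)+b$ by
\eqref{eq:admissible}. Both $T(Y)$ and $X$ have law $\nu$, so
\[
  \E\,\Theta\bigl(\phi(Y)+a\bigr)=\E\,\Theta\bigl(\psi(X)\bigr)
  \le\E\,\Theta\bigl(\phi(Y)+b\bigr).
\]
Subtract $\E\,\Theta(\phi(Y))$ from both sides. By \eqref{eq:theta} and the
Cauchy--Schwarz inequality,
\[
  \tfrac12\E a^2\le2\norm\phi_2\bigl(\E b^2\bigr)^{1/2}+\E b^2 .
\]
This is the claim, because $\E a^2=\frac14\norm{\nabla\phi}_4^4$ and
$\E b^2=\frac14W_4^4(\nu,\mu)$.
\end{proof}

\subsection{Two consequences of monotonicity}
\label{ssec:monotone}

The first lemma says that mass moving along $\Gamma$ is never much more
concentrated on the way than at its endpoints. For a measure $\rho$ on $\T^d$,
write $m(\rho,s):=\sup_z\rho(B(z,s))$.

\begin{lemma}\label{lem:noncrossing}
Let $(X,Y)$ be a random element of $\Gamma$, and let $\rho_t$ be the law of
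$tX+(1-t)Y$ modulo $\Z^d$. For every $s>0$,
\[
  m(\rho_t,s)\le m(\rho_0,4s)\quad\text{if }0\le t\le\tfrac12,
  \qquad
  m(\rho_t,s)\le m(\rho_1,4s)\quad\text{if }\tfrac12\le t\le1 .
\]
\end{lemma}

\begin{proof}
Fix a ball $B(z,s)$ of the torus. Consider two pairs $(x,y),(x',y')\in\Gamma$ whose
interpolated points at time $t$ both lie in this ball. After shifting one pair by
an integer vector, which keeps it in $\Gamma$, these points are at Euclidean
distance less than $2s$. Hence, by \eqref{eq:monotone},
\[
  t^2\abs{x-x'}^2+(1-t)^2\abs{y-y'}^2\le\abs{t(x-x')+(1-t)(y-y')}^2<4s^2 .
\]
Keep $(x',y')$ fixed and let $(x,y)$ vary. If $t\le1/2$, every such $y$ lies in
$B(y',4s)$ modulo $\Z^d$. If $t\ge1/2$, every such $x$ lies in $B(x',4s)$ modulo
$\Z^d$.
\end{proof}

The error \eqref{eq:error} involves $\psi$, whereas Lemma~\ref{lem:L4} concerns
$\phi$. The second lemma allows us to pass from one to the other.

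\begin{lemma}\label{lem:gap}
We have $\norm{\phi-\psi}_2\lesssim\norm{\nabla\phi}_4^2$.
\end{lemma}

\begin{proof}
Let $x$ be a point at which $p:=\nabla\psi(x)$ and $q:=\nabla\phi(x)$ exist. By
\eqref{eq:contact},
\[
  \psi(x+q)=\phi(x)+\tfrac12\abs q^2,\qquad
  \phi(x-p)=\psi(x)-\tfrac12\abs p^2 .
\]
Inserting these values in $\psi(x+q)-\phi(x-p)\le\frac12\abs{p+q}^2$ gives
$\phi(x)-\psi(x)\le p\cdot q$. Also $\psi\le\phi$, by \eqref{eq:admissible}.
Therefore
\[
  \norm{\phi-\psi}_2\le\norm{\nabla\phi}_4\norm{\nabla\psi}_4,
\]
and it remains to show that $\norm{\nabla\psi}_4\lesssim\norm{\nabla\phi}_4$.

Let $\rho$ be the image of $\mu$ under the midpoint map
$z(x):=x-\frac12\nabla\psi(x)$. Apply Lemma~\ref{lem:noncrossing} at $t=1/2$ to
$(X,X-\nabla\psi(X))$, with $X$ uniform on $[0,1)^d$. It gives
$m(\rho,s)\le\mu(B(0,4s))$, so $\eta_s*\rho\le4^d$ for all $s<1/2$. Letting
$s\to0$, we get $\rho\le4^d\mu$. In particular, $\phi$ is differentiable at
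$z=z(x)$ for almost every $x$. Monotonicity \eqref{eq:monotone}, applied to
$(z+\nabla\phi(z),z)$ and $(x,x-p)$, reads
\[
  \bigl(\nabla\phi(z)-\tfrac12p\bigr)\cdot\tfrac12p\ge0 .
\]
Thus $\abs{\nabla\psi(x)}\le2\abs{\nabla\phi(z(x))}$, and
$\norm{\nabla\psi}_4^4\le16\int\abs{\nabla\phi}^4\dd\rho
\le16\cdot4^d\norm{\nabla\phi}_4^4$.
\end{proof}

\subsection{Linearization of the potentials}
\label{ssec:linear}

In this subsection, we fix $0<r<1/2$ and $\kappa\ge1$ such that
\begin{equation}\label{eq:crowding}
  m(\nu,4r)\le\kappa\,r^d,
\end{equation}
and we abbreviate
\[
  u:=G_r*\nu,\qquad A:=\norm{\nabla\phi}_4^2,\qquad D:=W_4^2(\nu,\mu).
\]

\begin{lemma}\label{lem:linear}
We have $\norm{\eta_r*\phi-u}_2\lesssim\sqrt\kappa\,A$.
\end{lemma}

\begin{proof}
Let $\rho_t$ be the image of $\mu$ under $\mathrm{Id}+t\nabla\phi$, so that
$\rho_0=\mu$ and $\rho_1=\nu$. By \eqref{eq:contact}, Lemma~\ref{lem:noncrossing}
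and \eqref{eq:crowding},
\begin{equation}\label{eq:rhot}
  \norm{\eta_r*\rho_t}_\infty\le\frac{m(\rho_t,r)}{\mu(B(0,r))}\lesssim\kappa,
  \qquad0\le t\le1 .
\end{equation}
Let $g$ be smooth with $\norm g_2=1$, and set $w:=G*g$ and $f:=\eta_r*w=G_r*g$.
These functions are smooth and centered, and $\norm{\nabla^2w}_2\le1$ by Parseval's
identity. Since $T$ pushes $\mu$ forward to $\nu$, Taylor's formula gives
\begin{align*}
  \int g\,u\dd\mu
  &=\int f\dd\nu=\int\bigl(f\circ T-f\bigr)\dd\mu\\
  &=\int\nabla f\cdot\nabla\phi\dd\mu
   +\int_0^1(1-t)\int\nabla\phi(y)^\top\,
     \nabla^2f\bigl(y+t\nabla\phi(y)\bigr)\,\nabla\phi(y)\dd\mu(y)\dd t .
\end{align*}
We have $-\Delta f=\eta_r*g-\int g\dd\mu$, and $\phi$ is centered. So the first term
on the last line equals $\int g\,(\eta_r*\phi)\dd\mu$. In the second term,
$\nabla^2f=\eta_r*\nabla^2w$. The Cauchy--Schwarz inequality, \eqref{eq:average}
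and \eqref{eq:rhot} bound its absolute value by
\[
  A\sup_{0\le t\le1}\Bigl(\int\abs{\eta_r*\nabla^2w}^2\dd\rho_t\Bigr)^{1/2}
  \lesssim\sqrt\kappa\,A .
\]
Taking the supremum over $g$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:deterministic}
Under \eqref{eq:crowding},
\[
  \mathcal E_r(\nu)\lesssim\kappa^2D\norm u_2+\kappa^4D^2+r^4 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: bounding $A$.}
By \eqref{eq:average} and \eqref{eq:L2}, $\norm{\phi-\eta_r*\phi}_2\le r\sqrt D$.
With Lemma~\ref{lem:linear}, this gives
\begin{equation}\label{eq:phi-u}
  \norm{\phi-u}_2\lesssim\sqrt\kappa\,A+r\sqrt D .
\end{equation}
Lemma~\ref{lem:L4} and the triangle inequality now yield
\[
  A^2\lesssim D\norm u_2+\sqrt\kappa\,AD+rD^{3/2}+D^2 .
\]
Since $A$ is finite, Young's inequality lets us absorb the second term into the
left side. Using also $2rD^{3/2}\le r^2D+D^2$, we obtain
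\begin{equation}\label{eq:A}
  A^2\lesssim D\norm u_2+\kappa D^2+r^2D .
\end{equation}

\emph{Step 2: bounding $h$.}
Recall that $h=\psi-\eta_r*u$. Averaging \eqref{eq:admissible} over $y\in B(x,r)$
shows that $\psi\le\eta_r*\phi+r^2/2$ at every point. Hence
$h\le\eta_r*(\phi-u)+r^2/2$. By \eqref{eq:average} and by \eqref{eq:rhot} at $t=1$,
\[
  \int h_+^2\dd\nu\lesssim\kappa\norm{\phi-u}_2^2+r^4 .
\]
For the integral against $\mu$, write
$h=(\psi-\phi)+(\phi-\eta_r*\phi)+\eta_r*(\phi-u)$. Lemma~\ref{lem:gap} gives
\[
  \int h_-^2\dd\mu\le\norm h_2^2\lesssim A^2+r^2D+\norm{\phi-u}_2^2 .
\]
Adding these two bounds and inserting \eqref{eq:phi-u} and then \eqref{eq:A}, we
arrive at
\[
  \mathcal E_r(\nu)\lesssim\kappa^2A^2+\kappa r^2D+r^4
  \lesssim\kappa^2D\norm u_2+\kappa^3D^2+\kappa^2r^2D+r^4 .
\]
Finally, $2\kappa^2r^2D\le\kappa^4D^2+r^4$ and $\kappa\ge1$.
\end{proof}

\subsection{Application to the empirical measure}
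\label{ssec:random}

We need one fact about random matching, namely the order of the mean cost. Let
$d\ge3$ and $p\ge1$, and let $X_i,Y_i$ be independent uniform points of $[0,1]^d$.
By \cite[Theorem~1.1]{GT21}, the sequence
\[
  n^{p/d}\;\E\Bigl[\min_\tau\frac1n\sum_{i=1}^n\abs{X_i-Y_{\tau(i)}}^p\Bigr],
\]
where $\tau$ runs over permutations, has a finite limit. We only use that it is
bounded for $p=4$. Averaging the optimal matching over the $Y_i$ produces a
coupling of $\mu_n$ and $\mu$, and the torus distance is at most the Euclidean one.
This proves the cases $d=3,4$ of
\begin{equation}\label{eq:W4}
  \E W_4^4(\mu_n,\mu)\lesssim
  \begin{cases}n^{-4/3},&d=2,3,\\ n^{-1},&d=4.\end{cases}
\end{equation}
The case $d=2$ follows from the case $d=3$, because the projection $\T^3\to\T^2$ is
$1$-Lipschitz and maps a uniform sample to a uniform sample.

\begin{proposition}\label{prop:equivalence}
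We have
\[
  n^2\Var(W_{n,d}-U_n)\lesssim
  \begin{cases}(\log n)^{-5/6},&d=2,3,\\ (\log n)^{5/6},&d=4.\end{cases}
\]
In particular, \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
Take $\nu=\mu_n$ and $r=r_n$, and define $u$ and $D$ as in
Section~\ref{ssec:linear}. Lemma~\ref{lem:kernels} gives
$\norm{G_r}_2\lesssim\sigma_n$. The function $u$ is an average of $n$ independent
centered translates of $G_r$, and $\norm{\eta_r}_2^2\lesssim r^{-d}$. Hence
\begin{equation}\label{eq:sizes}
  \E\norm u_2^2=\frac{\norm{G_r}_2^2}{n}\lesssim\frac{\sigma_n^2}{n},
  \qquad
  \frac{\norm{H_r}_\infty^2}{n}\le\frac{\norm{\eta_r}_2^2\norm{G_r}_2^2}{n}
  \lesssim\frac{\sigma_n^2}{(\log n)^{5/6}} .
\end{equation}

We next check \eqref{eq:crowding}. Choose $O(r^{-d})=O(n)$ balls of radius $5r$
such that every ball of radius $4r$ is contained in one of them. The number $N$ of
sample points in one of these balls is binomial, with mean at most $C_0\log n$ for
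some $C_0=C_0(d)$. Therefore $\E e^N\le e^{(e-1)\E N}\le n^{2C_0}$. Put
$C_1:=2C_0+7$, and let $\Omega_n$ be the event that each of the chosen balls
contains at most $C_1\log n$ points. By Markov's inequality and a union bound,
$\PP(\Omega_n^c)\lesssim n^{-6}$.

On $\Omega_n$, condition \eqref{eq:crowding} holds with $\kappa=C_1(\log n)^{1/6}$.
On $\Omega_n^c$ it holds with $\kappa=n$, since $nr^d\ge1$. There we use $D\le1$
and $\norm u_2\le\norm{G_r}_2$, so that Proposition~\ref{prop:deterministic} gives
$\mathcal E_r(\mu_n)\lesssim n^4$. Combining Lemma~\ref{lem:replacement},
Proposition~\ref{prop:deterministic} and \eqref{eq:sizes}, we get for every sample
\[
  n^2\,\mathcal V\lesssim
  (\log n)^{1/3}\,nD\norm u_2+(\log n)^{2/3}\,nD^2+nr^4
  +n^5\1_{\Omega_n^c}+\frac{\sigma_n^2}{(\log n)^{5/6}} .
\]
The potentials no longer appear, so they need not be chosen measurably. Take
expectations and use \eqref{eq:ES}, the Cauchy--Schwarz inequality and
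\eqref{eq:sizes}. This yields
\[
  n^2\Var(W_{n,d}-U_n)\lesssim
  (\log n)^{1/3}\sigma_n\bigl(n\E D^2\bigr)^{1/2}
  +(\log n)^{2/3}\,n\E D^2+nr^4+\frac{\sigma_n^2}{(\log n)^{5/6}} .
\]
If $d\le3$, the first three terms decay like a power of $n$, by \eqref{eq:W4} and
\eqref{eq:scales}. If $d=4$, then $n\E D^2\lesssim1$, $\sigma_n=(\log n)^{1/2}$ and
$nr^4=(\log n)^{5/6}$, so all four terms are $O((\log n)^{5/6})$.
\end{proof}

\begin{remark}\label{rem:rate}
The corresponding remainder in \cite{FM26}, where the Green kernel is regularized
differently, decays like a power of $n$ for $d=2,3$ and is bounded for $d=4$. We do
not recover these finer rates. Theorems~\ref{thm:main} and~\ref{thm:main2} require
only \eqref{eq:goal}.
\end{remark}

%------------------------------------------------
\section{Limit theorems}
\label{sec:clt}

It remains to find the limit of $nU_n/\sigma_n$. For a real, even and centered
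$f\in L^2(\mu)$, put $Q_n(f):=n^{-1}\sum_{i\ne j}f(X_i-X_j)$, so that
$nU_n=Q_n(H_{r_n})$. The kernel $K(x,y)=f(x-y)$ is symmetric and \emph{degenerate},
meaning that $\int K(x,y)\dd\mu(y)=0$. Terms indexed by different unordered pairs
are therefore orthogonal, and
\begin{equation}\label{eq:variance}
  \E Q_n(f)=0,\qquad\E Q_n(f)^2=2\,\frac{n-1}{n}\norm f_2^2 .
\end{equation}

\subsection{A square-integrable Green kernel (\texorpdfstring{$d=2,3$}{d=2,3})}

\begin{proposition}\label{prop:limit23}
For $d\in\{2,3\}$, we have $nU_n\weak L_d$ and
$\Var(nU_n)\to2\sum_{k\ne0}\lambda_k^{-2}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kernels}, $H_{r_n}\to G$ in $L^2$. So \eqref{eq:variance} gives
the limit of the variance, and it shows that $nU_n-Q_n(G)\to0$ in $L^2$.

We now apply the classical limit theorem for degenerate $U$-statistics
\cite[Section~5.5.2]{Ser80}. If $K\in L^2(\mu\otimes\mu)$ is symmetric and
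degenerate, and its integral operator has eigenvalues $(a_\ell)$, then
\[
  \frac1n\sum_{i\ne j}K(X_i,X_j)\weak\sum_\ell a_\ell\,(Z_\ell^2-1),
\]
where the $Z_\ell$ are independent standard Gaussians. For $K(x,y)=G(x-y)$, each
$[k]\in\mathcal P_d$ contributes the eigenvalue $1/\lambda_k$ twice, with
eigenfunctions $\cos(2\pi k\cdot x)$ and $\sin(2\pi k\cdot x)$. The sum of the
squares of two independent standard Gaussians has the law of $2\zeta_{[k]}$. Hence
$Q_n(G)\weak L_d$.
\end{proof}

\subsection{The critical kernel and Hall's theorem (\texorpdfstring{$d=4$}{d=4})}

\begin{proposition}\label{prop:limit4}
For $d=4$, we have $nU_n/\sqrt{\log n}\weak\mathcal N(0,1/(16\pi^2))$ and
$\Var(nU_n)/\log n\to1/(16\pi^2)$.
\end{proposition}

\begin{proof}
Write $H:=H_{r_n}$. Since $\log(1/r_n)\sim\frac14\log n$, Lemma~\ref{lem:kernels}
gives $2\norm H_2^2\sim(\log n)/(16\pi^2)$. The statement on the variance follows
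from \eqref{eq:variance}.

For the limit law we use Hall's theorem \cite[Theorem~1]{Hal84}. Let $K_n$ be
symmetric, degenerate, square-integrable kernels, and set
$\widetilde K_n(x,y):=\E[K_n(X_1,x)K_n(X_1,y)]$. If
\[
  \frac{\E\widetilde K_n(X_1,X_2)^2+n^{-1}\,\E K_n(X_1,X_2)^4}
       {\bigl(\E K_n(X_1,X_2)^2\bigr)^2}\longrightarrow0,
\]
then $\sum_{i<j}K_n(X_i,X_j)$ is asymptotically normal, with mean zero and variance
$\frac12n^2\,\E K_n(X_1,X_2)^2$.

For $K_n(x,y)=H(x-y)$, we have $\widetilde K_n(x,y)=(H*H)(x-y)$, and
$\norm{H*H}_2^2\le\sum_{k\ne0}\lambda_k^{-4}<\infty$. By \eqref{eq:sizes}, the
ratio above is at most
\[
  \frac{\norm{H*H}_2^2}{\norm H_2^4}+\frac{\norm H_\infty^2}{n\norm H_2^2}
  \lesssim\frac1{(\log n)^2}+\frac1{(\log n)^{5/6}}\longrightarrow0 .
\]
Hence $Q_n(H)/(\sqrt2\,\norm H_2)\weak\mathcal N(0,1)$, as required.
\end{proof}

\subsection{Proofs of the main theorems}

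\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:main2}]
Since $\E U_n=0$, Proposition~\ref{prop:equivalence} says that
\[
  \frac{n(W_{n,d}-\E W_{n,d})}{\sigma_n}-\frac{nU_n}{\sigma_n}\longrightarrow0
  \qquad\text{in }L^2 .
\]
By Slutsky's lemma and the triangle inequality in $L^2$, the two sequences have the
same limit law and the same limiting variance. These are given by
Proposition~\ref{prop:limit23} for $d=2,3$ and by Proposition~\ref{prop:limit4} for
$d=4$. The value of the constant for $d=2$ is \eqref{eq:catalan}.
\end{proof}

%------------------------------------------------
\appendix

\section{Norms of the kernels and the constants}
\label{app:kernels}

\begin{lemma}\label{lem:kernels}
Let $r\to0$. If $d\le3$, then $G_r\to G$ and $H_r\to G$ in $L^2(\mu)$. If $d=4$,
then both $\norm{G_r}_2^2$ and $\norm{H_r}_2^2$ are equal to
$(8\pi^2)^{-1}\log(1/r)+O(1)$.
\end{lemma}

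\begin{proof}
The coefficient $\widehat\eta_r(k)$ is the mean of $\cos(2\pi k\cdot x)$ over
$\abs x<r$. Thus $\abs{\widehat\eta_r(k)}\le1$ and
$0\le1-\widehat\eta_r(k)\le2\pi^2r^2\abs k^2$. For $d\le3$, the claim follows from
Parseval's identity and dominated convergence.

For $d=4$, the two squared norms are
$\sum_{k\ne0}\widehat\eta_r(k)^\ell\lambda_k^{-2}$ with $\ell=2$ and $\ell=4$. The
frequencies $\abs k>1/r$ contribute at most $r^4\norm{\eta_r}_2^2\lesssim1$. For
the other frequencies, replacing $\widehat\eta_r(k)^\ell$ by $1$ changes the sum by
at most a constant times $r^2\sum_{0<\abs k\le1/r}\abs k^{-2}\lesssim1$. Finally, a
ball of radius $R\ge1$ contains $\frac{\pi^2}2R^4+O(R^3)$ points of $\Z^4$, so
summation by parts gives
\[
  \sum_{0<\abs k\le1/r}\lambda_k^{-2}
  =\frac{2\pi^2\log(1/r)}{16\pi^4}+O(1).\qedhere
\]
\end{proof}

For the constant in dimension two, we argue as in \cite{FM26}. Let $\chi$ be the
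nontrivial Dirichlet character modulo $4$. By Jacobi's formula
\cite[Theorem~278]{HW08}, each integer $j\ge1$ equals $\abs k^2$ for exactly
$4\sum_{\ell\mid j}\chi(\ell)$ points $k\in\Z^2$. Consequently,
\begin{equation}\label{eq:catalan}
  2\sum_{k\in\Z^2\setminus\{0\}}\lambda_k^{-2}
  =\frac{1}{8\pi^4}\cdot4\sum_{\ell,q\ge1}\frac{\chi(\ell)}{\ell^2q^2}
  =\frac{1}{2\pi^4}\cdot\beta(2)\cdot\frac{\pi^2}{6}
  =\frac{\beta(2)}{12\pi^2}.
\end{equation}

\begin{thebibliography}{dBGLR25}

\bibitem[AKT84]{AKT84}
M.~Ajtai, J.~Koml\'os and G.~Tusn\'ady.
On optimal matchings.
\emph{Combinatorica} 4 (1984), 259--264.

\bibitem[AST19]{AST19}
L.~Ambrosio, F.~Stra and D.~Trevisan.
A PDE approach to a 2-dimensional matching problem.
\emph{Probab. Theory Related Fields} 173 (2019), 433--477.

\bibitem[BJR07]{BJR07}
G.~Bouchitt\'e, C.~Jimenez and M.~Rajesh.
A new $L^\infty$ estimate in optimal mass transport.
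\emph{Proc. Amer. Math. Soc.} 135 (2007), 3525--3535.

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem[CLPS14]{CLPS14}
S.~Caracciolo, C.~Lucibello, G.~Parisi and G.~Sicuro.
Scaling hypothesis for the Euclidean bipartite matching problem.
\emph{Phys. Rev. E} 90 (2014), 012118.

\bibitem[dBGLR25]{dBGLR25}
E.~del Barrio, A.~Gonz\'alez-Sanz, J.-M.~Loubes and D.~Rodr\'iguez-V\'itores.
Distributional limit theory for optimal transport.
arXiv:2505.19104, 2025.

\bibitem[dBL19]{dBL19}
E.~del Barrio and J.-M.~Loubes.
Central limit theorems for empirical transportation cost in general dimension.
\emph{Ann. Probab.} 47 (2019), 926--951.

\bibitem[Fen26]{Fen26}
S.~Feng.
Fluctuations of the quadratic matching cost on the flat torus: dimensions five and
higher.
arXiv:2610.14304, 2026.

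\bibitem[FM26]{FM26}
S.~Feng and G.~Mordant.
Fluctuations of the quadratic matching cost on the flat torus: dimensions two,
three and four.
arXiv:2609.26597, 2026.

\bibitem[GGCN23]{GGCN23}
J.~Gonz\'alez-Delgado, A.~Gonz\'alez-Sanz, J.~Cort\'es and P.~Neuvial.
Two-sample goodness-of-fit tests on the flat torus based on Wasserstein distance
and their relevance to structural biology.
\emph{Electron. J. Stat.} 17 (2023), 1547--1586.

\bibitem[GH22]{GH22}
M.~Goldman and M.~Huesmann.
A fluctuation result for the displacement in the optimal matching problem.
\emph{Ann. Probab.} 50 (2022), 1446--1477.

\bibitem[GHO21]{GHO21}
M.~Goldman, M.~Huesmann and F.~Otto.
Quantitative linearization results for the Monge--Amp\`ere equation.
\emph{Comm. Pure Appl. Math.} 74 (2021), 2483--2560.

\bibitem[GKT26]{GKT26}
M.~Goldman, L.~Koch and D.~Trevisan.
Large-scale regularity theory for optimal $p$-transport maps and application to
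concentration in the matching problem.
arXiv:2611.25660, 2026.

\bibitem[GMS26]{GMS26}
A.~Gonz\'alez-Sanz, G.~Mordant and S.~Sheng.
Empirical optimal transport potentials: fast rates and a functional central limit
theorem.
arXiv:2608.00649, 2026.

\bibitem[GT21]{GT21}
M.~Goldman and D.~Trevisan.
Convergence of asymptotic costs for random Euclidean matching problems.
\emph{Probab. Math. Phys.} 2 (2021), 341--362.

\bibitem[Hal84]{Hal84}
P.~Hall.
Central limit theorem for integrated square error of multivariate nonparametric
density estimators.
\emph{J. Multivariate Anal.} 14 (1984), 1--16.

\bibitem[HMS21]{HMS21}
M.~Hallin, G.~Mordant and J.~Segers.
Multivariate goodness-of-fit tests based on Wasserstein distance.
\emph{Electron. J. Stat.} 15 (2021), 1328--1371.

\bibitem[HW08]{HW08}
G.~H.~Hardy and E.~M.~Wright.
\emph{An Introduction to the Theory of Numbers}, sixth edition.
Oxford University Press, 2008.

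\bibitem[Led19]{Led19}
M.~Ledoux.
A fluctuation result in dual Sobolev norm for the optimal matching problem.
Unpublished manuscript, 2019.

\bibitem[McC97]{McC97}
R.~J.~McCann.
A convexity principle for interacting gases.
\emph{Adv. Math.} 128 (1997), 153--179.

\bibitem[McC01]{McC01}
R.~J.~McCann.
Polar factorization of maps on Riemannian manifolds.
\emph{Geom. Funct. Anal.} 11 (2001), 589--608.

\bibitem[Mos60]{Mos60}
J.~Moser.
A new proof of De Giorgi's theorem concerning the regularity problem for elliptic
differential equations.
\emph{Comm. Pure Appl. Math.} 13 (1960), 457--468.

\bibitem[Ser80]{Ser80}
R.~J.~Serfling.
\emph{Approximation Theorems of Mathematical Statistics}.
Wiley, 1980.

\bibitem[Tal94]{Tal94}
M.~Talagrand.
The transportation cost from the uniform measure to the empirical measure in
dimension $\ge3$.
\emph{Ann. Probab.} 22 (1994), 919--959.

\bibitem[Vil09]{Vil09}
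C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\end{thebibliography}

\end{document}
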